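\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{counterex}[thm]{Counter-example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\wh}{\widehat}
\newcommand{\ot}{\otimes}
\newcommand{\na}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\co}{\mathcal O}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\cn}{\mathcal N}
\newcommand{\fb}{\widehat{\partial}X}
\newcommand{\Vect}{\mathsf{Vect}^{\nabla}}
\newcommand{\bT}{\mathbf T}
\newcommand{\bC}{\mathbf C}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
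\DeclareMathOperator{\res}{res}

\begin{document}

\title[Flat bundles framed at infinity]{Representability of the moduli of flat bundles framed along the formal boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth non-proper variety over a field of characteristic zero. Pantev and To\"en introduced the derived moduli of flat bundles on $X$ whose restriction to the formal boundary is identified with a given one. They showed that it is a ``quasi-algebraic'' space and left open whether it is algebraic. We prove that it is a derived scheme of finite presentation whose truncation is quasi-projective. The first part of the paper shows that an integrable meromorphic connection in any number of variables is formally determined by a finite jet along its polar divisor, uniformly over all rings of parameters. The second part builds the moduli space. No hypothesis is made on the irregularity or on the turning points.
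\end{abstract}

\maketitle

\section{Introduction}

This paper deals with a moduli problem for irregular connections which was posed, and solved in part, by Pantev and To\"en \cite{PT}. It has a local half and a global one. Part I is about finite determinacy of integrable systems whose coefficients depend on parameters. Part II uses this to construct the moduli space.

Let $X$ be a smooth, geometrically connected and non-proper variety over a field $k$ of characteristic zero. Since the singularities at infinity are unrestricted, the derived stack $\Vect(X)$ of flat bundles on $X$ is in general not algebraic. In \cite{PT} one finds a second derived stack $\Vect(\fb)$, which classifies flat bundles on the {\it formal boundary} of $X$, that is, on the punctured formal neighbourhood of the divisor at infinity in a good compactification. There is a restriction morphism
\[
\mathsf R:\Vect(X)\longrightarrow\Vect(\fb),
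\]
and it carries a shifted Lagrangian structure. Its fibre $\Vect_V(X)$ over a $k$-point $V$ classifies flat bundles on $X$ {\it framed} by $V$. As explained in the introduction to \cite{PT}, the original goal of that work was to prove that this fibre is a derived algebraic space locally of finite presentation. What is obtained there is that it is {\it quasi-algebraic}: the conditions of the Artin--Lurie criterion hold, except that local finite presentation is only known generically. We settle the question, with a stronger conclusion (Theorem \ref{main}):
\[\tag{$*$}
\begin{array}{c}
\text{$\Vect_V(X)$ is a derived scheme of finite presentation over $k$,}\\
\text{and its truncation is quasi-projective.}
\end{array}
\]

The difficulty is the following. A framing over a ring $B$ is made of Laurent series with coefficients in $B$, and these coefficients need not lie in a finitely generated subring. One has to show that finitely many of them determine all the others, and that they are subject to finitely many conditions. In one variable, results of this kind go back at least to Babbitt and Varadarajan \cite{BV}, and Raskin \cite{Ra} proved versions over arbitrary rings. In several variables, turning points prevent a direct use of the Turrittin--Levelt decomposition. We use Bernstein's functional equation instead, and prove (Theorem \ref{determinacy}):
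\[\tag{$**$}
\begin{array}{c}
\text{an integrable connection which agrees with a given algebraic one}\\
\text{to order $n\ge n_0$ along the polar divisor is carried to it by a unique}\\
\text{formal gauge transformation equal to the identity to order $n-c$.}
\end{array}
\]
The point is that $n_0$ and $c$ do not depend on the ring of parameters.

The contents of the sections are as follows. Section \ref{s2} introduces lattices and their completions. Section \ref{s3} proves a Poincar\'e lemma for forms which are only approximately closed, with a {\it constant} loss in the order of vanishing (Proposition \ref{poincare}). The prolongation argument used there is borrowed from the formal theory of overdetermined systems \cite{Sp}. We run it on a module with a Bernstein parameter $s$, and this makes the loss independent of the order. Section \ref{s4} derives $(**)$ by successive approximation.

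Part II opens with the definitions (Section \ref{s5}). In Section \ref{s6}, the gluing theorem of Beauville and Laszlo \cite{BL} presents the functor of framed flat bundles as the limit of a tower of algebraic stacks. By $(**)$, two stages of the tower already control the limit, which is therefore locally of finite presentation (Theorem \ref{algspace}). Section \ref{s7} proves boundedness. It adapts a computation of Chern classes due to Esnault and Viehweg \cite[Appendix B]{EV} and a slope estimate due to Simpson \cite[Lemma 3.3]{Si} and Nitsure \cite{Ni}. Section \ref{s8} proves quasi-projectivity. Up to this point, no result of \cite{PT} is used. In Section \ref{s9} we add the deformation theory of \cite{PT} and obtain $(*)$. We also show there that flat bundles of prescribed formal type, without framing, form an algebraic stack of finite type (Corollary \ref{unframed}), and that $\mathsf R$ itself need not be locally of finite presentation (Counter-example \ref{counter}).

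Some related works should be mentioned. Moduli of logarithmic connections were constructed in \cite{Ni}. Mochizuki \cite{Mo} has recently proved that flat bundles of bounded rank and irregularity form a bounded family. This answers a question of Esnault and Langer, whose cohomological consequences on surfaces had been established by Hu and Teyssier \cite{HT}. Mochizuki's theorem concerns isomorphism classes over a field and does not address the representability of a functor; we do not use it.

\subsection*{Notation and conventions}
\begin{enumerate}[(1)]
\item The field $k$ has characteristic zero, and $\ot$ without a subscript, when applied to modules, is taken over $k$.
\item The letter $B$ denotes an {\it arbitrary} commutative $k$-algebra. If $Z$ is a $k$-scheme, then $Z_B=Z\times\Spec B$.
\item A {\it flat bundle} on $Z_B$ is a vector bundle with an integrable connection relative to $B$. A map which respects connections is {\it horizontal}.
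\item ``Complete'' includes ``separated''. The dual of a module $L$ is $L^\vee$.
\end{enumerate}

\section*{\large\bf Part I}

\section{Lattices and their completions}\label{s2}

Throughout Part I, $A$ is a smooth $k$-algebra which is a domain, and $x_1,\dots,x_d\in A$ are such that the $dx_i$ form a basis of $\Omega^1_A$. We let $\pd_1,\dots,\pd_d$ be the dual derivations, and we fix a non-zero $t\in A$. Put
\[
\wh A_B=\varprojlim_n\,(A/t^nA)\ot B,\qquad Q_B=\wh A_B[1/t]/\wh A_B .
\]
We shall often use the following fact \cite[Tag 0912]{St}. If $R$ is a noetherian $k$-algebra and $\mathfrak a$ is an ideal, then $R'=\varprojlim (R/\mathfrak a^n)\ot B$ is flat over $R$, and
\begin{equation}\label{flat}
H\ot_RR'=\varprojlim\,(H/\mathfrak a^nH)\ot B\quad\text{for each finite $R$-module $H$.}
\end{equation}
In particular, $\wh A_B$ is $A$-flat and $t$-adically complete. The $\pd_i$ act $B$-linearly on $\wh A_B$, on $\wh A_B[1/t]$ and on $Q_B$.

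\begin{dfn}\label{lattice}
A {\it lattice} is a finite reflexive $A$-module $L$ such that $M=L[1/t]$ is projective over $A[1/t]$, together with an integrable connection on $M$. The latter is a family of commuting $k$-linear operators $\na_1,\dots,\na_d$ with $\na_i(av)=\pd_i(a)v+a\na_iv$.
\end{dfn}

We fix a lattice $L$ until the end of Part I. A {\it constant} is an integer which depends only on the data introduced so far, and not on $B$.

Write $\wh L_B=L\ot_A\wh A_B$ and $\wh M_B=\wh L_B[1/t]$. The module $\wh L_B$ is $t$-adically complete and has no $t$-torsion. Let $P_B$ be the ring of $\wh A_B$-linear endomorphisms of $\wh M_B$, and put
\[
P_B^n=\{u\in P_B\,:\,u(\wh L_B)\subset t^n\wh L_B\}.
\]
Then $P_B^0$ is a $t$-adically complete ring and $P_B^n=t^nP_B^0$. Hence $1+P_B^n$ is a group for $n\ge1$. The connection acts on $P_B$ by $\na_i(u)=[\na_i,u]$.

Let $N=M^\vee\ot_{A[1/t]}M$, with its natural connection, and let $N_0\subset N$ be the image of $L^\vee\ot_AL$. The pairing $\langle u,\lambda\ot v\rangle=\lambda(uv)$ identifies $P_B$ with $\Hom_A(N,\wh A_B[1/t])$, and
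\begin{equation}\label{pairing}
\pd_i\langle u,z\rangle=\langle\na_iu,z\rangle+\langle u,\na_iz\rangle .
\end{equation}

\begin{lem}\label{factor}
Let $R$ be a ring, $f\in R$, and $H$ a finitely presented $R$-module such that $H[1/f]$ is projective over $R[1/f]$. Then multiplication by some power of $f$ on $H$ factors through a finite free module.
\end{lem}
\begin{proof}
The map $H^\vee\ot_RH\to\End_R(H)$ becomes bijective after inverting $f$. Its image therefore contains $f^a\,\mathrm{id}_H$ for some $a$.
\end{proof}

We now choose a constant $m\ge1$ such that $\na_iL\subset t^{-m}L$ and $\na_iN_0\subset t^{-m}N_0$ for all $i$, and such that multiplication by $t^m$ on $L$ and on $N_0$ factors through a finite free $A$-module. Note that $\na_i(t^aN_0)\subset t^{a-m}N_0$ for every $a\in\mathbb Z$.

\begin{lem}\label{duality}
Let $n\in\mathbb Z$.
\begin{enumerate}[(1)]
\item An element $u\in P_B$ lies in $P_B^n$ if and only if $\langle u,t^{-n}N_0\rangle\subset\wh A_B$.
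\item Given an $A$-linear map $w:t^{-n}N_0\to Q_B$, there is $u\in P_B$ such that $w(z)$ is the class of $\langle u,z\rangle$ for all $z\in t^{m-n}N_0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $L$ is reflexive, dualizing a presentation of $L^\vee$ gives an exact sequence $0\to L\to A^p\to A^{p'}$. It stays exact after tensoring with $\wh A_B$ or with $\wh A_B[1/t]$. Hence $v\in\wh M_B$ lies in $\wh L_B$ if and only if $\lambda(v)\in\wh A_B$ for all $\lambda\in L^\vee$. Apply this to the elements of $t^{-n}u(L)$.

(2) The map $t^mw$ factors through a free module, so it lifts to an $A$-linear map $w':t^{-n}N_0\to\wh A_B[1/t]$. Let $u$ correspond to the extension of $t^{-m}w'$ to $N$. For $z=t^mz'$ with $z'\in t^{-n}N_0$, the element $\langle u,z\rangle=w'(z')$ has class $t^mw(z')=w(z)$.
\end{proof}

\section{An approximate Poincar\'e lemma}\label{s3}

Let $s$ be a variable. As usual, $N[s]t^s$ is the $A[s]$-module $N\ot k[s]$ with the commuting $k[s]$-linear operators
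\[
\pd_i(zt^s)=\bigl(\na_iz+s\,t^{-1}\pd_i(t)\,z\bigr)t^s .
\]
Put
\[
\cn_j=\sum_{|\alpha|\le j}A[s]\,\pd^\alpha(N_0t^s),\qquad\cn=\bigcup_{j\ge0}\cn_j .
\]
Then $\cn_{j+1}=\cn_j+\sum_i\pd_i\cn_j$ and $\cn_j\subset (t^{-mj}N_0)[s]t^s$. For $q\in\mathbb Z$, define
\[
e_q:N[s]t^s\longrightarrow N,\qquad f(s)zt^s\longmapsto f(-q)\,t^{-q}z .
\]
This map is $A$-linear, and
\begin{equation}\label{eval}
e_q\circ\pd_i=\na_i\circ e_q,\qquad e_q(\cn_j)\subset t^{-q-mj}N_0 .
\end{equation}

We need two finiteness properties of $\cn$. The first is a form of Spencer's $\de$-lemma.

\begin{lem}\label{koszul}
There is a constant $j_0\ge1$ with the following property. Let $j\ge j_0$, and let $v_0,\dots,v_d\in\cn_j$ satisfy $v_0+\sum_{i=1}^d\pd_iv_i=0$. Then there are elements $y_i$ and $y_{ih}=-y_{hi}$ of $\cn_{j-1}$ such that
\[
v_i=y_i+\sum_h\pd_hy_{ih}\quad(1\le i\le d),\qquad v_0=-\sum_i\pd_iy_i .
\]
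\end{lem}
\begin{proof}
The graded module $\mathrm{gr}\,\cn$ is finite over the noetherian ring $A[s][\xi_1,\dots,\xi_d]$, where $\xi_i$ is the symbol of $\pd_i$. Its first Koszul homology with respect to the $\xi_i$ is finite and is killed by the $\xi_i$. It therefore vanishes in large degree.

The classes $\bar v_i\in\mathrm{gr}_j\,\cn$ satisfy $\sum_{i\ge1}\xi_i\bar v_i=0$. So, for $j$ large, there are $y_{ih}=-y_{hi}$ in $\cn_{j-1}$ such that $y_i:=v_i-\sum_h\pd_hy_{ih}$ lies in $\cn_{j-1}$. The formula for $v_0$ follows from $\sum_{i,h}\pd_i\pd_hy_{ih}=0$.
\end{proof}

The second is Bernstein's functional equation for the holonomic module $N$ (see \cite{Be} and \cite[\S3.1]{MN}). It says that for each $z\in N$ there are a non-zero $b\in k[s]$ and a differential operator $\Theta$, with coefficients in $A[s]$, such that
\[
b(s)\,zt^s=\Theta\bigl((tz)t^s\bigr).
\]
Applying this to $z,tz,t^2z,\dots$, we see that $zt^s$ has a multiple by a non-zero polynomial which lies in $\cn$. Put
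\[
c=mj_0,\qquad l=c+2m+1 .
\]
As $t^{-l}N_0$ is a finite $A$-module, we can fix a non-zero $\beta\in k[s]$ and a constant $J\ge j_0$ such that
\begin{equation}\label{bern}
\beta(s)\cdot(t^{-l}N_0)[s]t^s\subset\cn_J .
\end{equation}
Finally, we fix a constant $n_0$ such that
\begin{equation}\label{n0}
n_0>c,\qquad n_0\ge mJ,\qquad\beta(-q)\ne0\ \text{ for all integers }q\ge n_0-c .
\end{equation}

\begin{prp}\label{poincare}
Let $n\ge n_0$. Let $\om_1,\dots,\om_d\in P_B^n$ be such that $\na_i\om_h-\na_h\om_i\in P_B^{2n}$ for all $i,h$. Then there is $u\in P_B^{n-c}$ such that $\na_iu-\om_i\in P_B^{n+1}$ for all $i$.
\end{prp}
\begin{proof}
Put $q=n-c$, and let $s$ act on $Q_B$ as $-q$. Define $A[s]$-linear maps
\[
\varpi_i:\cn\longrightarrow Q_B,\qquad v\longmapsto\text{class of }\langle\om_i,e_q(v)\rangle .
\]
Since $q+mj_0=n$, they vanish on $\cn_{j_0}$, by \eqref{eval} and Lemma \ref{duality}(1). Put
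\[
S_{ih}(v)=\pd_i\varpi_h(v)+\varpi_i(\pd_hv).
\]
By \eqref{pairing}, $S_{ih}(v)-S_{hi}(v)$ is the class of $\langle\na_i\om_h-\na_h\om_i,e_q(v)\rangle$. Since $q+mJ\le2n$, we get
\begin{equation}\label{sym}
S_{ih}=S_{hi}\quad\text{on }\cn_J .
\end{equation}

{\it Step 1: Prolongation.} For $j_0\le j\le J+1$ we construct, by induction, an $A[s]$-linear map $w:\cn_j\to Q_B$ which vanishes on $\cn_{j_0}$ and satisfies
\begin{equation}\label{pde}
w(\pd_iv)=\pd_iw(v)-\varpi_i(v)\qquad(v\in\cn_{j-1},\ 1\le i\le d).
\end{equation}
For $j=j_0$, take $w=0$. Suppose that $w$ is given on $\cn_j$, with $j\le J$. We wish to extend it to $\cn_{j+1}$ by the rule
\begin{equation}\label{rule}
w\Bigl(v_0+\sum_i\pd_iv_i\Bigr)=w(v_0)+\sum_i\bigl(\pd_iw(v_i)-\varpi_i(v_i)\bigr),\qquad v_0,\dots,v_d\in\cn_j .
\end{equation}
The right-hand side is additive in $(v_0,\dots,v_d)$. So we have to check that it vanishes when $v_0+\sum\pd_iv_i=0$. In that case, write the $v_i$ as in Lemma \ref{koszul}. The contribution of $y_i$ is $-w(\pd_iy_i)+\pd_iw(y_i)-\varpi_i(y_i)$, which is zero by \eqref{pde}. Again by \eqref{pde}, the contribution of the $y_{ih}$ is
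\[
\sum_{i,h}\bigl(\pd_iw(\pd_hy_{ih})-\varpi_i(\pd_hy_{ih})\bigr)=\sum_{i,h}\bigl(\pd_i\pd_hw(y_{ih})-S_{ih}(y_{ih})\bigr).
\]
This is zero by \eqref{sym}, because $y_{ih}=-y_{hi}$.

Thus \eqref{rule} defines a $k[s]$-linear extension of $w$, and it satisfies \eqref{pde} for $v\in\cn_j$. It is also $A$-linear: for $a\in A$ and $v\in\cn_j$,
\[
w(a\pd_iv)=w\bigl(\pd_i(av)-\pd_i(a)v\bigr)=\pd_i(aw(v))-a\varpi_i(v)-\pd_i(a)w(v)=a\,w(\pd_iv).
\]

{\it Step 2: Specialization.} By \eqref{bern} and \eqref{n0}, we can define an $A$-linear map
\[
\bar w:t^{-q-l}N_0\longrightarrow Q_B,\qquad\bar w(t^{-q}z)=\beta(-q)^{-1}w\bigl(\beta(s)zt^s\bigr)\quad(z\in t^{-l}N_0).
\]
It vanishes on $t^{-q}N_0$, and $w=\bar w\circ e_q$ on the submodule $\beta(s)\cdot(t^{-l}N_0)[s]t^s$. If $z\in t^{m-l}N_0$, then $v=\beta(s)zt^s$ and all the $\pd_iv$ belong to this submodule. So \eqref{pde} gives the following equality in $Q_B$:
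\begin{equation}\label{pde2}
\bar w(\na_iz)=\pd_i\bar w(z)-\langle\om_i,z\rangle\qquad(z\in t^{m-q-l}N_0).
\end{equation}

{\it Step 3: Lifting.} By Lemma \ref{duality}(2), there is $u\in P_B$ which induces $\bar w$ on $t^{m-q-l}N_0$. This module contains $t^{-q}N_0$, so $u\in P_B^q$. Now let $z$ belong to $t^{2m-q-l}N_0=t^{-n-1}N_0$. Then $z$ and $\na_iz$ lie in $t^{m-q-l}N_0$. From \eqref{pairing} and \eqref{pde2} we obtain $\langle\na_iu-\om_i,z\rangle\in\wh A_B$. By Lemma \ref{duality}(1), $\na_iu-\om_i\in P_B^{n+1}$.
\end{proof}

\section{Finite determinacy over a ring of parameters}\label{s4}

We keep the constants $m$, $c$ and $n_0$, and treat uniqueness first.

\begin{lem}\label{unique}
Every horizontal element of $P_B^{n_0-c}$ is zero.
\end{lem}
\begin{proof}
Let $u\in P_B^q$ be horizontal, with $q\ge n_0-c$. The set of $z\in N$ with $\langle u,z\rangle\in\wh A_B$ is an $A$-submodule which contains $t^{-q}N_0$. By \eqref{pairing}, it is invariant under the $\na_i$. It therefore contains $e_q(\cn)$, and hence $t^{-q-1}N_0$, by \eqref{bern} and \eqref{n0}. So $u\in P_B^{q+1}$. By induction, $u\in\bigcap_qP_B^q=0$.
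\end{proof}

\begin{thm}[Finite determinacy]\label{determinacy}
Let $B$ be a $k$-algebra and $n\ge n_0$. Let $\om_1,\dots,\om_d\in P_B^n$ be such that the operators $\na_i'=\na_i+\om_i$ on $\wh M_B$ commute. Then there is a unique $g\in1+P_B^{n-c}$ such that $\na_i'\circ g=g\circ\na_i$ for all $i$.
\end{thm}
\begin{proof}
Since the $\na_i'$ commute, $\na_i\om_h-\na_h\om_i=-[\om_i,\om_h]\in P_B^{2n}$. Take $u$ as in Proposition \ref{poincare} and put $g_n=1-u$. Then $g_n^{-1}\circ\na_i'\circ g_n=\na_i+\om_i^{(n+1)}$, where
\[
\om_i^{(n+1)}=g_n^{-1}(\om_i-\na_iu-\om_iu).
\]
This lies in $P_B^{n+1}$, because $2n-c\ge n+1$. The new operators commute, so we can repeat the construction. We obtain $g_j\in1+P_B^{j-c}$ and $\om_i^{(j+1)}\in P_B^{j+1}$, for all $j\ge n$, such that
\[
\na_i'\circ(g_n\cdots g_j)=(g_n\cdots g_j)\circ\bigl(\na_i+\om_i^{(j+1)}\bigr).
\]
The products converge to some $g\in1+P_B^{n-c}$. Both $\na_i$ and $\na_i'$ send $t^a\wh L_B$ into $t^{a-m}\wh L_B$, so the equality passes to the limit. If $g'$ is another solution, then $g^{-1}g'-1$ is zero by Lemma \ref{unique}.
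\end{proof}

Part II uses the theorem in the following form. Observe that if $\de\ge1$ and $\na_iL\subset t^{-\de}L$, then $t^\de\na_i$ acts on each quotient $\wh L_B/t^n\wh L_B$.

\begin{cor}\label{truncated}
Let $\de\ge1$ be such that $\na_iL\subset t^{-\de}L$ for all $i$. Let $G$ be a $t$-adically complete $\wh A_B$-module without $t$-torsion. Let $\na'$ be an integrable connection on the $\wh A_B[1/t]$-module $G[1/t]$, with $\na_i'G\subset t^{-\de}G$. Let $n\ge n_0+m+\de$, and let
\[
\ph_n:\wh L_B/t^n\wh L_B\longrightarrow G/t^nG
\]
be an isomorphism which carries $t^\de\na_i$ to $t^\de\na_i'$ for all $i$. Then there is a horizontal isomorphism $\wh L_B\to G$ which agrees with $\ph_n$ modulo $t^{n-m-\de-c}$.
\end{cor}
\begin{proof}
The map $L\to G/t^nG$ induced by $t^m\ph_n$ factors through a free $A$-module, so it lifts to a map $L\to G$. The lift takes values in $t^mG$. Dividing by $t^m$ and extending scalars, we obtain $\psi:\wh L_B\to G$ which agrees with $\ph_n$ modulo $t^{n-m}$. Both modules are complete and have no $t$-torsion, and $\psi$ is bijective modulo $t$. Hence $\psi$ is bijective.

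Put $\om_i=\psi^{-1}\na_i'\psi-\na_i$. The hypothesis on $\ph_n$ gives $t^\de\om_i\in P_B^{n-m}$. Theorem \ref{determinacy} then provides $g\in1+P_B^{n-m-\de-c}$ such that $\psi g$ is horizontal.
\end{proof}

\section*{\large\bf Part II}

From now on, $Y$ is a smooth, proper and geometrically connected $k$-scheme of dimension $d$. We let $D\subset Y$ be a non-zero effective divisor, with ideal $I$, and we put $X=Y\smallsetminus D$. For a sheaf $\ce$ on $Y_B$, we write $\ce|_n=\ce/I^n\ce$. A {\it chart} is a non-empty affine open subset $\Spec A\subset Y$ which admits coordinates as in Section \ref{s2}, and on which $D$ has an equation $t$. The intersection of two charts is a chart.

\section{Flat bundles on the formal boundary}\label{s5}

For an affine scheme $U=\Spec A$ which is \'etale over $Y$, put
\[
\wh A_B=\varprojlim\,(A/I^nA)\ot B,\qquad\wh A_B^\circ=\wh A_B\ot_A\Gamma(U\times_YX,\co).
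\]
On a chart, $\wh A_B^\circ=\wh A_B[1/t]$. The differential extends by continuity to a $B$-linear derivation $\wh A_B^\circ\to\wh A_B^\circ\ot_A\Omega_A^1$. For an ordinary ring $B$, the definition in \cite{PT} takes the following form, before passage to the associated stack.

\begin{dfn}\label{boundary}
The category of {\it flat bundles on $\fb$ over $B$} has as
\begin{enumerate}
\item[{\it objects}] the families of finite projective $\wh A_B^\circ$-modules $V(U)$, with integrable connections $V(U)\to V(U)\ot_A\Omega_A^1$, and with transitive horizontal isomorphisms $V(U)\ot_{\wh A_B^\circ}\wh{A'}{}_B^\circ\simeq V(U')$ for the $Y$-morphisms $U'=\Spec A'\to U$;
\item[{\it arrows}] the compatible families of horizontal linear maps.
\end{enumerate}
\end{dfn}

A flat bundle $E$ on $X_B$ gives such an object $\wh E$ by extension of scalars. In the same way, an object $V$ over $k$ gives an object $V_B$ over $B$.

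\begin{rmk}\label{local}
The presheaf $U\mapsto\wh A_B^\circ$ is obtained from sheaves by a limit followed by a flat extension of scalars. So it satisfies the sheaf condition for finite affine open coverings. Consequently, to give an arrow it suffices to give it on the members of a finite covering of $Y$ by charts, compatibly on their intersections.
\end{rmk}

\begin{dfn}
Let $V$ be a flat bundle on $\fb$ over $k$. We denote by $F_V(B)$ the groupoid of couples $(E,\ph)$, where $E$ is a flat bundle on $X_B$ and $\ph:V_B\to\wh E$ is an isomorphism, called the {\it framing}.
\end{dfn}

\begin{lem}\label{faithful}
\begin{enumerate}[(1)]
\item The functor $E\mapsto\wh E$ is faithful. In particular, the objects of $F_V(B)$ have no non-trivial automorphisms.
\item Let $K\supset k$ be a field and $\ce$ a torsion-free coherent sheaf on $Y_K$. A coherent subsheaf which is contained in $I^n\ce$ for all $n$ is zero.
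\end{enumerate}
\end{lem}
\begin{proof}
(1) Take a chart $U=\Spec A$ which meets $D$. Then $\bigcap t^nA=0$. As $A\ot B$ is a free $A$-module, $A[1/t]\ot B\to\wh A_B^\circ$ is injective. Moreover, as $X$ is integral, a section of a vector bundle on $X_B$ which vanishes on $(U\cap X)_B$ is zero.

(2) By Krull's theorem, the subsheaf vanishes at the points of $D_K$. As $Y_K$ is integral, it is a torsion sheaf.
\end{proof}

A {\it formal lattice} in $V$ is a family of finite reflexive $\wh A_k$-submodules $L(U)\subset V(U)$, indexed by the charts, which generate the $V(U)$ and are compatible with extension of scalars for $U'\subset U$. For instance, if $V=\wh E_0$ and $\ce_0$ is a reflexive coherent extension of $E_0$ to $Y$, then the completion of $\ce_0$ is a formal lattice. We call such a formal lattice {\it algebraic}. In this case, each $\ce_0(U)$ is a lattice in the sense of Definition \ref{lattice}.

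\begin{lem}\label{existence}
If $F_V(K)$ is non-empty for some field $K\supset k$, then $V$ has a formal lattice.
\end{lem}
\begin{proof}
Let $(E,\ph)\in F_V(K)$. The completion of a torsion-free coherent extension of $E$ gives finite $\wh A_K$-submodules $G(U)\subset V_K(U)$. They generate $V_K(U)$ and are compatible with restriction. Let $L'(U)\subset V(U)$ be the inverse image of $G(U)$.

Choose a finite $\wh A_k$-submodule $\Lambda$ generating $V(U)$, and an integer $n$, such that $t^n\Lambda_K\subset G(U)\subset\Lambda_K$. Here $\Lambda_K=\Lambda\ot_{\wh A_k}\wh A_K$. Since $V_K(U)/\Lambda_K=(V(U)/\Lambda)\ot K$, we have $t^n\Lambda\subset L'(U)\subset\Lambda$. Moreover, $L'(U)/t^n\Lambda$ is the kernel of the $A$-linear map
\[
\Lambda/t^n\Lambda\longrightarrow\Lambda_K/G(U).
\]
Passing to a smaller chart $\Spec A'$ amounts to tensoring this map with the flat $A$-algebra $A'$. So the $L'(U)$ are compatible with restriction. Their double duals form a formal lattice.
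\end{proof}

\section{Models and their truncations}\label{s6}

Let $L$ be a formal lattice in $V$. Fix $\de\ge1$ such that $\na L\subset L\ot\Omega^1_Y(\de D)$. The modules $L(U)/t^nL(U)$ define coherent sheaves $L|_n$ on $Y$. By \eqref{flat},
\[
L_B(U):=L(U)\ot_{\wh A_k}\wh A_B=\varprojlim\,L|_n(U)\ot B .
\]
This is a finitely presented $\wh A_B$-module without $t$-torsion.

We recall two standard results. First, the finitely presented $B$-flat sheaves on $Y_B$ form, as $B$ varies, an algebraic stack which is locally of finite presentation over $k$ and has affine diagonal \cite[Tags 08WC, 0DLY, 0DLZ]{St}. Second, let $\ce$ and $\cf$ be two such sheaves. Then the functors of homomorphisms and of isomorphisms from $\ce$ to $\cf$ are affine $B$-schemes of finite presentation \cite[Tags 08K6, 08K9]{St}.

Let $\bC$ be the substack of those $\ce$ for which $\ce(-D)\to\ce$ is injective with $B$-flat cokernel. This condition is equivalent to injectivity on all fibres. It is open, by \cite[11.3.7, 11.3.8]{EGA} and the properness of $D$.

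\begin{dfn}
Let $n\ge1$. A {\it model of level $n$} over $B$ consists of
\begin{enumerate}[(1)]
\item a sheaf $\ce\in\bC(B)$;
\item an integrable $B$-linear connection $\na:\ce\to\ce\ot\Omega^1_Y(\de D)$;
\item an isomorphism $\ph_n:L|_n\ot B\to\ce|_n$ compatible with the operators induced by the connections.
\end{enumerate}
A {\it model of level $\infty$} consists of $(\ce,\na)$ together with a compatible family $(\ph_n)_{n\ge1}$. We write $\bT_n$ and $\bT_\infty$ for the resulting stacks.
\end{dfn}

\begin{lem}\label{tower}
For finite $n$, the morphism $\bT_n\to\bC$ is affine and of finite presentation. The morphism $\bT_\infty\to\bC$ is affine.
\end{lem}
\begin{proof}
For $\ce\in\bC(B)$ and $a\ge0$, let $J_a\ce$ be the sheaf $\ce\oplus(\ce\ot\Omega_Y^1(aD))$ with the module structure
\[
f\cdot(e,\eta)=(fe,f\eta+e\ot df).
\]
It is finitely presented and $B$-flat, and its formation commutes with base change. A connection is a linear section of $J_\de\ce\to\ce$. It is integrable if and only if its curvature, a linear map $\ce\to\ce\ot\Omega_Y^2(2\de D)$, vanishes. An isomorphism $\ph_n$ is compatible with the connections if and only if the linear map $\na\ph_n-\ph_n\na$, from $L|_n\ot B$ to $\ce|_n\ot\Omega_Y^1(\de D)$, vanishes. All these sheaves are $B$-flat, so the first claim follows from the results just recalled. The second follows because $\bT_\infty=\varprojlim\bT_n$ over $\bC$.
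\end{proof}

We shall glue by means of the theorem of Beauville and Laszlo \cite{BL}. Let $R$ be any ring, $t\in R$ a non-zero-divisor, and $\wh R$ the $t$-adic completion. Then $H\mapsto(H[1/t],H\ot_R\wh R)$ is an equivalence from $R$-modules without $t$-torsion to gluing data. A gluing datum consists of an $R[1/t]$-module $H_1$, an $\wh R$-module $H_2$ without $t$-torsion, and an isomorphism $H_1\ot_R\wh R\simeq H_2[1/t]$. Moreover, $H$ is finitely generated if $H_1$ and $H_2$ are.

\begin{prp}\label{gluing}
Restriction to $X$ defines an equivalence $\bT_\infty\to F_V$. If $\ce$ is the model of $(E,\ph)$ and $U$ is a chart, then $\ce(U_B)$ consists of the sections of $E$ over $(U\cap X)_B$ whose image in $\wh E(U)$ lies in $\ph(L_B(U))$.
\end{prp}
\begin{proof}
On a chart $U=\Spec A$ we write $R=A\ot B$, so that $\wh R=\wh A_B$.

Let $(\ce,\na,(\ph_n))$ be a model of level $\infty$, and let $E$ be its restriction to $X_B$. The fibres of $E$ are coherent sheaves with integrable connection, so they are locally free \cite[Proposition 8.8]{Ka}. By \cite[11.3.10]{EGA}, $E$ is locally free. Let $H=\ce(U_B)$, and let $\wh H$ be its $t$-adic completion. The natural map $H\ot_R\wh R\to\wh H$ is bijective for finite free modules. By Lemma \ref{factor}, it becomes bijective for our $H$ after inverting $t$. Hence $\varprojlim\ph_n$ induces a horizontal isomorphism $V_B(U)\to\wh E(U)$. By Remark \ref{local}, we obtain a framing. The description of $H$ in the statement follows from $H/t^nH=\wh H/t^n\wh H$. It shows that our functor is fully faithful.

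Conversely, let $(E,\ph)\in F_V(B)$. Glue $E((U\cap X)_B)$ and $L_B(U)$ along $\ph$ to obtain an $R$-module $H$. It is finitely generated and has no $t$-torsion, and $H/t^nH=L|_n(U)\ot B$.

We check that $H$ is finitely presented. Let $H'$ be the kernel of a surjection $R^p\to H$. The surjection splits after inverting $t$. Hence $H'[1/t]$ is finitely generated, and $H'\ot_R\wh R\to\wh R^p$ is injective after inverting $t$. Since $H'\ot_R\wh R$ has no $t$-torsion, it is the kernel of $\wh R^p\to L_B(U)$, which is finitely generated. So $H'$ is finitely generated.

Next, $H$ is the kernel of the surjection $H[1/t]\to(V(U)/L(U))\ot B$ between flat $B$-modules, so it is $B$-flat. This description also shows that $\na H\subset t^{-\de}H\ot_A\Omega_A^1$. By the uniqueness in the gluing theorem, the formation of $H$ commutes with restriction to smaller charts. The modules $H$ thus define a model of level $\infty$ which gives back $(E,\ph)$.
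\end{proof}

The next result is where Part I is used.

\begin{prp}\label{twolevels}
Suppose that $L$ is algebraic. There are integers $n\ge n'\ge1$ such that, for every $B$:
\begin{enumerate}[(1)]
\item the functor $\bT_\infty(B)\to\bT_{n'}(B)$ is fully faithful;
\item its essential image contains the image of $\bT_n(B)\to\bT_{n'}(B)$.
\end{enumerate}
\end{prp}
\begin{proof}
Cover $Y$ by finitely many charts $U_a$. Apply Lemma \ref{unique} to the lattices $\ce_0(U_a\cap U_b)$, including the case $a=b$. We find $n'$, independent of $B$, with the following property: if $U$ is one of the $U_a\cap U_b$, then two horizontal isomorphisms from $L_B(U)$ to the same module are equal as soon as they agree modulo $t^{n'}$. Hence an isomorphism between the connections underlying two models of level $\infty$ respects all the $\ph_j$ as soon as it respects $\ph_{n'}$. This proves (1).

Choose $n$ so large that, on each $U_a$, we have $n\ge n_0+m+\de$ and $n-m-\de-c\ge n'$. Let $(\ce,\na,\ph_n)\in\bT_n(B)$. The $t$-adic completion $G_a$ of $\ce((U_a)_B)$ has no $t$-torsion, and the connection extends to it by continuity. Corollary \ref{truncated} gives horizontal isomorphisms $L_B(U_a)\to G_a$ which agree with $\ph_n$ modulo $t^{n'}$. By the choice of $n'$, they agree on the $U_a\cap U_b$. Their reductions therefore glue to a compatible family of isomorphisms $L|_j\ot B\to\ce|_j$. This proves (2).
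\end{proof}

\begin{thm}\label{algspace}
For every flat bundle $V$ on $\fb$ over $k$, the functor $F_V$ is a separated algebraic space, locally of finite presentation over $k$.
\end{thm}
\begin{proof}
If $F_V$ has no point with values in a field, it is the empty scheme. Otherwise, $V$ has a formal lattice (Lemma \ref{existence}). By Proposition \ref{gluing} and Lemma \ref{tower}, $F_V\simeq\bT_\infty$ is an algebraic stack with affine diagonal. By Lemma \ref{faithful}(1), it is an algebraic space.

{\it Finite presentation.} This can be checked after an extension of $k$. We may thus suppose that $V=\wh E_0$ and that $L$ is algebraic. Take $n$ and $n'$ as in Proposition \ref{twolevels}, and let $B=\varinjlim B_\lambda$ be a filtered colimit. Recall that $\bT_n$ and $\bT_{n'}$ commute with such colimits.

Let $x\in\bT_\infty(B)$. Its image in $\bT_n(B)$ comes from some $y\in\bT_n(B_\lambda)$. By (2), there is $x_\lambda\in\bT_\infty(B_\lambda)$ which has the same image as $y$ in $\bT_{n'}(B_\lambda)$. By (1), $x_\lambda$ induces $x$. Suppose next that two objects of $\bT_\infty(B_\lambda)$ become isomorphic over $B$. Then their images in $\bT_{n'}$ become isomorphic at a finite stage, and by (1) so do the objects themselves. Thus $F_V$ commutes with filtered colimits.

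{\it Separatedness.} The diagonal is an affine monomorphism of finite type, so we can apply the valuative criterion with discrete valuation rings. Let $R$ be such a $k$-algebra, with uniformizer $\pi$. Let $\ce$ and $\ce'$ be models of level $\infty$ over $R$, and let $\alpha$ be an isomorphism of models between their generic fibres. Let $a\ge0$ be minimal such that $\pi^a\alpha$ extends to a map $\ce\to\ce'$. Since $\ce'|_j$ is $R$-flat, the extension induces $\pi^a\ph_j'\ph_j^{-1}$ on $\ce|_j$, for all $j$.

If $a>0$, then the image of the extension on the special fibre lies in $I^j(\ce'/\pi\ce')$ for all $j$. By Lemma \ref{faithful}(2), this image is zero. The extension is then divisible by $\pi$, contrary to the choice of $a$. Hence $\alpha$ extends, and so does $\alpha^{-1}$. By flatness, the extension is an isomorphism of models.
\end{proof}

\section{Boundedness}\label{s7}

In this section, $k$ is algebraically closed, $Y$ is projective, and $\co(1)$ is a very ample line bundle. We suppose that $F_V$ is not empty. By Theorem \ref{algspace}, it has a $k$-point. So we can take $V=\wh E_0$ and let $L$ be the completion of a reflexive sheaf $\ce_0$. We may suppose that its rank $r$ is positive.

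By a {\it model} we now mean a model of level $\infty$ over $k$. At the points of $D$, the completed stalks of a model are horizontally isomorphic to those of $\ce_0$. So every model is reflexive of rank $r$, and it is locally free exactly where $\ce_0$ is.

\begin{lem}\label{hilbert}
All models have the same Hilbert polynomial.
\end{lem}
\begin{proof}
Let $\ce$ be a model. Its Atiyah class $\mathrm{at}:\ce\to\ce\ot\Omega_Y^1[1]$ is the class of the extension
\begin{equation}\label{jets}
0\longrightarrow\ce\ot\Omega^1_Y\longrightarrow J_0\ce\longrightarrow\ce\longrightarrow0 .
\end{equation}
Up to a universal non-zero factor, the component of the Chern character of $\ce$ in $H^p(Y,\Omega_Y^p)$ is $\tr(\mathrm{at}^p)$ \cite[Chapter V]{Il}. By the Riemann--Roch theorem, it suffices to show that $\tr(\mathrm{at}^p)$ is independent of the model for $p\ge1$.

Let $Z$ be the subscheme $\de D$, and let $\epsilon:\co_Z(Z)\to\co_Y[1]$ be the class of
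\[
0\longrightarrow\co_Y\longrightarrow\co_Y(Z)\longrightarrow\co_Z(Z)\longrightarrow0 .
\]
As $\ce$ is torsion-free, $\ce\ot^{\mathbf L}\co_Z=\ce|_\de$. So this sequence stays exact after tensoring with $\ce\ot\Omega_Y^1$. The polar part of $\na$ is a {\it linear} map $\rho:\ce\to\ce\ot\Omega_Y^1\ot\co_Z(Z)$. The map $(e,\eta)\mapsto(e,\na e-\eta)$ identifies \eqref{jets}, up to sign, with the pull-back of the tensored sequence along $\rho$. Thus $\mathrm{at}=\pm(\mathrm{id}\ot\epsilon)\circ\rho$. By the functoriality of the trace,
\[
\tr(\mathrm{at}^p)=\pm\,\epsilon\bigl(\tr(\rho\wedge\mathrm{at}^{p-1})\bigr),\qquad\tr(\rho\wedge\mathrm{at}^{p-1})\in H^{p-1}\bigl(Z,\Omega_Y^p\ot\co_Z(Z)\bigr),
\]
where the sign depends only on $p$.

By adjunction, the last trace is computed on $Z$ from three data: the perfect complex $\ce|_\de$, the restriction of $\rho$, and the restriction of \eqref{jets}, which remains exact. The restriction of $\rho$ is the operator induced by $\na$ on $\ce|_\de$. The definition of $J_0\ce$ shows that the restriction of \eqref{jets} depends functorially on $\ce|_{\de+1}$. Hence $\ph_{\de+1}$ identifies all three data with those of $\ce_0$.
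\end{proof}

\begin{lem}\label{degree}
There is an upper bound, independent of the model $\ce$, for the degrees of the subsheaves $\cf\subset\ce$ with $\na\cf\subset\cf\ot\Omega^1_Y(\de D)$.
\end{lem}
\begin{proof}
Let $C\subset Y$ be the intersection of $d-1$ general members of $|\co(1)|$. It is a smooth connected curve, not contained in $D$, and all models are locally free along it.

Let $\cf$ have rank $p\ge1$. On $X$, it is a subbundle of $\ce$, because $\ce/\cf$ has a connection. So the map $\det\cf\to\bigwedge^p\ce$, which is defined where $\ce$ is locally free, has non-zero restriction to $C$. Let $\mathcal H$ be the saturation of its image in $\bigwedge^p\ce\ot\co_C$. This line bundle inherits a meromorphic connection, and the residue theorem gives
\[
\deg\cf\le\deg\mathcal H=-\sum_{y\in C\cap D}\res_y(\mathcal H,\na).
\]
It remains to see that each residue takes finitely many values.

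Let $z$ be a parameter of $C$ at $y$. The completed stalk $W$ of $\bigwedge^p\ce\ot\co_C$ at $y$, together with the connection on $W[1/z]$, is independent of the model up to isomorphism. By the Jordan--H\"older theorem, the $\na$-invariant lines in $W[1/z]$ fall into finitely many isomorphism classes. For each class, there is $\eta\in k(\!(z)\!)dz$ such that every line in the class is generated by a solution of $\na e=e\ot\eta$. These solutions form a finite-dimensional $k$-space. So the order $\nu$ of a non-zero solution, measured with respect to $W$, takes finitely many values. The line generated by $e$ meets $W$ in $k[[z]]z^{-\nu}e$, and the residue there is $\res(\eta)-\nu$.
\end{proof}

\begin{prp}\label{bounded}
The sheaves underlying the models form a bounded family, and $F_V$ is of finite type.
\end{prp}
\begin{proof}
Choose $a\ge0$ such that $\Omega_Y^1(\de D)$ is a subbundle of a direct sum of copies of $\co(a)$. Let $\cf_1\subset\cf_2\subset\cdots$ be the Harder--Narasimhan filtration of a model $\ce$, and let $\mu_1>\mu_2>\cdots$ be the slopes of its graded pieces. If $\cf_i$ is not invariant under $\na$, then $\na$ induces a non-zero linear map $\cf_i\to(\ce/\cf_i)(a)$. In that case $\mu_i\le\mu_{i+1}+a\deg Y$. Let $i$ be the first index such that $\cf_i$ is invariant; it exists because $\ce$ is invariant. Then
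\[
\mu_1\le\mu_i+(r-1)a\deg Y\le\mu(\cf_i)+(r-1)a\deg Y .
\]
By Lemma \ref{degree}, $\mu_1$ is bounded above independently of $\ce$.

Maruyama's theorem \cite[Theorem 3.3.7]{HL} says that torsion-free sheaves with a given Hilbert polynomial, and with maximal slope bounded above, form a bounded family. With Lemma \ref{hilbert}, this proves the first claim. All models therefore lie in a quasi-compact open substack of $\bC$. Its inverse image in $F_V$ is quasi-compact, by Lemma \ref{tower}. It is open and contains all $k$-points, so it is the whole of $F_V$.
\end{proof}

\section{Quasi-projectivity}\label{s8}

We return to an arbitrary $k$ and a proper $Y$.

\begin{lem}\label{zmt}
Let $F$ be a separated algebraic space of finite type over $k$. Suppose that, after an algebraic extension of $k$, it has a quasi-finite morphism to a quasi-projective scheme. Then $F$ is a quasi-projective scheme.
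\end{lem}
\begin{proof}
There is a quasi-finite morphism from $F_{k'}$ to a projective space, for some finite extension $k'$ of $k$. It gives a quasi-finite morphism from $F$ to the Weil restriction of that projective space, which is a projective $k$-scheme. By Zariski's Main Theorem, a separated quasi-finite morphism of algebraic spaces is quasi-affine \cite[Tag 082J]{St}.
\end{proof}

\begin{thm}\label{qproj}
For every flat bundle $V$ on $\fb$ over $k$, the functor $F_V$ is represented by a quasi-projective $k$-scheme.
\end{thm}
\begin{proof}
By Theorem \ref{algspace} and Lemma \ref{zmt}, we may suppose that $k$ is algebraically closed. We may also suppose that $V=\wh E_0$ and that $L$ is the completion of a reflexive sheaf $\ce_0$. For $x\in F_V(k)$, let $\ce_x$ be the corresponding model.

{\it Step 1: $Y$ is projective.} By Proposition \ref{bounded}, there is $\nu$ such that all the $\ce_x(\nu)$ are globally generated and have no higher cohomology. The spaces $W_x=H^0(Y,\ce_x(\nu))$ are then the fibres of a vector bundle $\mathcal W$ of constant rank on $F_V$. The universal $\ph_n^{-1}$ gives a map
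\[
\iota_n:\mathcal W\longrightarrow H^0(Y,L|_n(\nu))\ot\co_{F_V}.
\]
For a fixed $x$, the kernels of the $\iota_n(x)$ decrease with $n$. Their intersection is zero, by Lemma \ref{faithful}(2). Injectivity of $\iota_n(x)$ is an open condition and $F_V$ is noetherian. So $\iota_n$ is injective on all fibres for $n$ large, and it defines a morphism $f_n$ from $F_V$ to a Grassmannian.

The closed subsets $\{f_n(x)=f_n(x')\}$ of $F_V\times F_V$ decrease with $n$, so they stabilize from some $n$ on. We claim that, for this $n$, the map $f_n$ is injective on $k$-points. Suppose that $f_n(x)=f_n(x')$. Then there is an isomorphism $\theta:W_x\to W_{x'}$ such that $\iota_j(x')\theta=\iota_j(x)$ for all $j$. It carries the kernel of $W_x\ot\co(-\nu)\to\ce_x$ to a subsheaf whose image in $\ce_{x'}$ lies in $I^j\ce_{x'}$ for all $j$. This image is zero, by Lemma \ref{faithful}(2). By symmetry, $\theta$ induces an isomorphism $\ce_x\simeq\ce_{x'}$, which is compatible with all the $\ph_j$. The difference of the two connections is a linear map which vanishes modulo every $I^j$, so it is zero by the same lemma. Hence $x=x'$, and Lemma \ref{zmt} applies.

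{\it Step 2: The general case.} By Chow's lemma and resolution of singularities, there is a birational morphism $\pi:Y'\to Y$ with $Y'$ smooth and projective. It is an isomorphism over an open subset $Y^\circ$ whose complement has codimension at least two. On $Y'$, take the divisor $\pi^*D$, the flat bundle $V'=\wh{\pi^*E_0}$, and the formal lattice defined by $(\pi^*\ce_0)^{\vee\vee}$. By Remark \ref{local}, pull-back defines a morphism $F_V\to F_{V'}$.

Let $x\in F_V(k)$, and let $\ce_x'$ be the model of its image. The description of models in Proposition \ref{gluing} gives an inclusion $\ce_x\subset\pi_*\ce_x'$, which is an equality over $Y^\circ$. Since $\ce_x$ is reflexive and $\pi_*\ce_x'$ is torsion-free, $\ce_x=\pi_*\ce_x'$.

The $\ce_x'$ form a bounded family. So do their direct images, by generic flatness, generic base change and noetherian induction on the parameter scheme. As in Proposition \ref{bounded}, it follows that $F_V$ is of finite type.

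Finally, suppose that $x$ and $x'$ have the same image in $F_{V'}$. We obtain an isomorphism $\ce_x\simeq\ce_{x'}$ which respects the connections and the $\ph_j$ over $Y^\circ$. It respects them everywhere. Indeed, $\ce_{x'}$ is torsion-free, and, because it is reflexive, the associated points of $\ce_{x'}|_j$ are generic points of $D$, which lie in $Y^\circ$. So $F_V\to F_{V'}$ is injective on $k$-points. We conclude by Step 1 and Lemma \ref{zmt}.
\end{proof}

\section{Conclusions}\label{s9}

For the next theorem, we suppose, as in \cite{PT}, that $D$ is a simple normal crossings divisor. Let $V$ be a $k$-point of the derived stack $\Vect(\fb)$, and let $\Vect_V(X)$ be the fibre of $\mathsf R$ over it. We use three known results.
\begin{enumerate}[(a)]
\item The derived stack $\Vect_V(X)$ has a perfect global cotangent complex, and it is nilcomplete and infinitesimally cartesian. This is part of its quasi-algebraicity \cite[Theorem 2 of the Introduction, and Definition B.2]{PT}.
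\item A nilcomplete and infinitesimally cartesian functor which has a cotangent complex is a derived Deligne--Mumford stack, provided that its restriction to ordinary rings is a Deligne--Mumford stack \cite[Theorem 18.1.0.2]{SAG}. See also \cite[Theorem C.0.9]{TV}.
\item A connective commutative dg-algebra $R$ over $k$ is homotopically of finite presentation if $\pi_0R$ is of finite presentation and its cotangent complex is perfect \cite[Theorem 7.4.3.18]{HA}.
\end{enumerate}

\begin{thm}\label{main}
The derived stack $\Vect_V(X)$ is a derived scheme of finite presentation over $k$. Its truncation is a quasi-projective $k$-scheme.
\end{thm}
\begin{proof}
Let $F$ be the restriction of $\Vect_V(X)$ to ordinary rings. On these rings, $\Vect(\fb)$ is the \'etale stack associated to the groupoids of Definition \ref{boundary}. So, after a finite extension $k'$ of $k$, the point $V$ comes from an object $V'$ as in that definition. Passage to the associated stack commutes with fibre products, and $F_{V'}$ is already a sheaf. Hence $F_{k'}=F_{V'}$.

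It follows that $F$ is an \'etale sheaf which becomes a quasi-projective scheme over $k'$ (Theorem \ref{qproj}). It is thus a separated algebraic space of finite type, and it is quasi-projective by Lemma \ref{zmt}. By (a) and (b), $\Vect_V(X)$ is a derived Deligne--Mumford stack. It is a derived scheme because its truncation is a scheme. By (a) and (c), it is of finite presentation.
\end{proof}

We next forget the framing. Let $V$ be a flat bundle on $\fb$ over $k$. Let $\mathbf M_V(B)$ be the groupoid of flat bundles $E$ on $X_B$ such that $\wh E$ is isomorphic to $V_B$, \'etale locally on $\Spec B$.

\begin{cor}\label{unframed}
The functor $B\mapsto\mathrm{Aut}(V_B)$ is a linear algebraic group $G_V$, and $\mathbf M_V\simeq[F_V/G_V]$. In particular, $\mathbf M_V$ is an algebraic stack of finite type over $k$.
\end{cor}
\begin{proof}
Take a finite covering of $Y$ by charts $U_a$. Let $W_B$ be the product of the rings of all linear endomorphisms of the $V_B(U_a)$. It contains the ring $\End(V_B)$ of endomorphisms of $V_B$.

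On a chart, $\wh A_k$ is a finite product of regular domains. Each of them embeds in a ring of power series over a finite extension of $k$. Horizontal sections which are independent over the constants are independent over the field of fractions. So $\End(V)$ is finite-dimensional over $k$. We can therefore choose a product $\Lambda\subset W_k$ of finite generating $\wh A_k$-submodules such that $\Lambda\cap\End(V)=0$. If $\Lambda_B\subset W_B$ is obtained by extension of scalars, then $W_B/\Lambda_B=(W_k/\Lambda)\ot B$.

Each linear form $B\to k$ induces a map $W_B\to W_k$, which sends $\End(V_B)$ into $\End(V)$ and $\Lambda_B$ into $\Lambda$. These maps separate the points of $W_B$. It follows that $\End(V_B)\cap\Lambda_B=0$, and that the image of $\End(V_B)$ in $(W_k/\Lambda)\ot B$ lies in $\End(V)\ot B$. Hence $\End(V_B)=\End(V)\ot B$, and $G_V$ is the group of units of a finite-dimensional algebra.

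By definition, $F_V\to\mathbf M_V$ is an epimorphism for the \'etale topology, and $F_V\times_{\mathbf M_V}F_V=F_V\times G_V$. This gives the presentation, and Theorem \ref{qproj} gives the last claim.
\end{proof}

The fibres of $\mathsf R$ are thus of finite presentation, and one may ask whether the same holds for $\mathsf R$. It does not, even generically on a one-parameter family of regular-singular connections. The cause is resonance, as in the example by which Raskin shows that connections on the punctured disc are not locally of finite type \cite[\S1]{Ra}.

\begin{counterex}\label{counter}
Let $X=\Spec k[x,x^{-1}]$ and $Y=\mathbb P^1$. Let $R=k[\lambda][1/f]$, where $f\in k[\lambda]$ is any non-zero polynomial. Let $E$ be the trivial bundle of rank two on $X_R$, with connection
\[
\na=d+\begin{pmatrix}0&0\\0&\lambda\end{pmatrix}\frac{dx}x .
\]
We show that the base change of $\mathsf R$ along $\wh E:\Spec R\to\Vect(\fb)$ does not commute with filtered colimits.

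Let $B=R[b_1,b_2,\dots]/((\lambda+n)b_n:n\ge1)$, and let $B_j$ be the $R$-subalgebra generated by $b_1,\dots,b_j$. Define $g$ to be the identity at $\infty$, and to be
\[
\begin{pmatrix}1&0\\\sum_{n\ge1}b_nx^n&1\end{pmatrix}
\]
at $0$. The relations in $B$ say that $g$ is a horizontal automorphism of $\wh E_B$. So $(E_B,g)$ is a $B$-point of the base change.

Suppose that this point came from some $B_j$. Choose $n>j$ with $f(-n)\ne0$. Consider the two homomorphisms $B\to k$ which send $\lambda$ to $-n$, send $b_n$ to $0$ and to $1$ respectively, and kill the other $b_i$. They agree on $B_j$. So the two resulting framed bundles would be isomorphic over $\bar k$. The isomorphism would be an automorphism of $E|_{\lambda=-n}$ whose expansion is the identity at $\infty$ but not at $0$. This is impossible, because its entries are Laurent polynomials.
\end{counterex}

\end{document}
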